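# Tight Bounds on the Search Length for Placing a Flying Relay with Several Obstructed Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how far an unmanned aerial vehicle (UAV) must fly to find a near-optimal 3D relay position when the terrain is unknown and several links can be blocked. With one obstructed link, a search of bounded length is known to find the exact optimum. With two, the best known guarantee for an $\epsilon$-optimal position is a flight of length $O(1/\epsilon)$. We determine the optimal order of the search length for max-min line-of-sight placement. For two terminals it is $\Theta(\log(1/\epsilon)\log\log(1/\epsilon))$. Thus an exponential improvement is possible, but no search of bounded length always finds the exact optimum. For three or more terminals it is $\Theta(1/\epsilon)$, and a fixed grid is order-optimal. The lower bounds hold for adaptive and randomized strategies. The two-terminal algorithm is deterministic and also handles unequal link budgets and several degrees of obstruction.

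## I. Introduction

A UAV can connect ground terminals that cannot reach each other, provided that it hovers where it has a good link to each of them. In a city, such positions depend on fine details of the skyline around every terminal. Without an accurate map, the UAV has to discover the blockage by flying, and flight distance is the scarce resource.

When only one link can be blocked, this discovery is cheap. Chen and Gesbert [1] found the globally optimal position with a trajectory whose length does not depend on the terrain. The goal of this paper is to decide how much of that result survives when several links are obstructed.

### A. Related Works

Statistical blockage models [6] optimize an average over terrains, while map-based methods [7] assume that the buildings are known. Online search requires neither. The fixed-altitude algorithm of [1] was extended to 3D in [2]. In both works, the link to the base station is always in line of sight (LOS).

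The closest work is that of Zheng and Chen [3], who considered two shadowed ground terminals at distance $L$. They observed that LOS is preserved when the UAV climbs or moves along a ray from a terminal. They found the best point of the plane midway between the terminals with a search of linear length. In 3D they obtained an $\epsilon$-optimal point with length $O(1/\epsilon)$, under the condition that the point found is within $L/\sqrt2$ of both terminals.

For more terminals, [4] and [5] search on selected surfaces without a guarantee of global optimality, and [4] notes that the global optimum generally calls for exhaustive search. A nonexistence statement for linear trajectories appears in [5], but it concerns a scene without buildings. We know of no earlier lower bound that grows with the required accuracy.

### B. Challenges and Our Contributions

Two questions are addressed.

- **Can two unknown skylines be matched without learning either of them?** The best position may lie where a narrow gap in one skyline crosses a narrow gap in the other.
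- **When is a short search impossible?** An answer must cover every adaptive trajectory in 3D.

The contributions are as follows, with the geometry held fixed as $\epsilon\to0$.

- For two terminals and decode-and-forward costs, we give a search of length $O(\log(1/\epsilon)\log\log(1/\epsilon))$, with no condition on the location of the optimum. For amplify-and-forward costs the length is $O(\log^2(1/\epsilon))$ (Theorem 1).
- We prove that the first bound is optimal, including its $\log\log$ factor (Theorem 2).
- For three or more terminals, we prove that length $\Theta(1/\epsilon)$ is necessary and sufficient (Theorem 3).

Several ingredients are borrowed. Probing a ray at any convenient point, and doing so along equally spaced lines, comes from [3]. Our staircase scan is a local version of the monotone walks in [1] and [3]. The rows of Section III are the epipolar lines of stereo vision [8]. The lower bounds use the standard argument that an unvisited region can hide a change, as in terrain exploration [9]. The new parts are the multiscale search with its marking rule and the hard terrains.

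Section II sets up the model and Section III develops the algorithm. Section IV establishes its performance, and Section V gives the lower bounds. Section VI concludes.

## II. System Model

### A. Channel Model: Nested Segments in 3D

There are $N$ terminals at distinct known points $u_i=(x_i,y_i,0)$. The UAV stays in the airspace $\mathbb A=\{p=(x,y,z):z\ge H\}$, where $H>0$ exceeds the height of all obstacles. We call the plane $z=H$ the *floor*. The distance and the *direction* of $p$ from terminal $i$ are

$$d_i(p)=\|p-u_i\|,\qquad w_i(p)=\frac{(x-x_i,\;y-y_i)}{z}\in\mathbb R^2 .$$

A *terrain* assigns to each terminal closed sets

$$W_{i,1}\subseteq W_{i,2}\subseteq\dots\subseteq W_{i,K}=\mathbb R^2,$$

each star-shaped about the origin. The degree of obstruction of link $i$ is $k_i(p)=\min\{k:w_i(p)\in W_{i,k}\}$, and degree 1 is LOS. At a fixed altitude this is the nested model of [1]. In 3D it expresses the two invariances of [3].

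We also assume that $W_{i,1}$ contains the disc $\|w\|\le\kappa$ for a known $\kappa>0$. That is, each terminal sees a *clear cone* of sky around its zenith. The sets are otherwise arbitrary and unknown.

### B. Problem Formulation and Application Examples

For each $\mathbf k\in\{1,\dots,K\}^N$, a known function $F_{\mathbf k}$ gives the cost under the obstruction pattern $\mathbf k$. We assume $F_{\mathbf k}\le F_{\mathbf k'}$ whenever $\mathbf k\le\mathbf k'$ componentwise. Each $F_{\mathbf k}$ is either identically $+\infty$, or locally Lipschitz and tending to infinity with $\|p\|$. The all-LOS cost is finite. The problem is

$$\mathscr P:\qquad \underset{p\in\mathbb A}{\text{minimize}}\quad F_{\mathbf k(p)}(p).$$

For $N=2$, we consider costs $F$ of two types.

**Condition 1.** $F$ is twice continuously differentiable, its Hessian is positive definite, and $\partial F/\partial z>0$.

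**Condition 2.** $F=\max\{\psi_1(d_1),\psi_2(d_2)\}$, where each $\psi_i$ is continuously differentiable with $\psi_i'>0$.

Under either condition, $F$ has convex sublevel sets. On bounded sets it also grows with altitude at a rate bounded away from zero.

In the examples, link $i$ has signal-to-noise ratio $\mathrm{SNR}_i=P_i\beta_{k_i}d_i^{-\alpha_{k_i}}$ with $\alpha_k>1$, as in [1].

*1) Amplify-and-forward.* The high-SNR outage cost $1/\mathrm{SNR}_1+1/\mathrm{SNR}_2$ satisfies Condition 1.

*2) Decode-and-forward.* Maximizing the rate amounts to minimizing $\max_i 1/\mathrm{SNR}_i$, which satisfies Condition 2.

*3) Max-min LOS placement.* Take $K=2$, with cost $\max_i d_i$ if all links are in LOS and $+\infty$ otherwise. We call this problem $\mathscr P_{\rm LOS}$. For $N=2$ it is the problem of [3].

### C. Search Strategies

A strategy starts at a fixed point $p_0$ inside all clear cones. It flies finitely many rectifiable legs in $\mathbb A$, each chosen from the preceding observations, and observes $\mathbf k(p)$ at every point that it passes. It then outputs a point. The output is *$\epsilon$-optimal* if its cost is within $\epsilon$ of the optimum of $\mathscr P$. We count flight length only.

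The letter $C$ and the symbols $O,\Omega,\Theta$ stand for constants that may depend on the terminal positions, $p_0$, $H$, $\kappa$, $K$ and the cost functions. They never depend on the terrain or on $\epsilon$, which is taken small.

## III. Algorithm Designs

### A. Certified Directions

Fix $\mathbf k$ with finite cost, and write $F=F_{\mathbf k}$ and $W_i=W_{i,k_i}$. Call $p$ *feasible* if $w_i(p)\in W_i$ for all $i$. Let $F^\circ$ be the minimum of $F$ over feasible points. By monotonicity in $\mathbf k$, it suffices to solve each such subproblem within $\epsilon$ and return the best answer.

The optimum lies in the compact set $B=\{p\in\mathbb A:F(p)\le F(p_0)\}$. Let $D>0$ bound all $\|w_i\|$ on $B$.

To *trace* a curve of directions $w$ for terminal $i$ means to fly along the floor points $u_i+H(w,1)$. This costs $H$ times the length of the curve.

A direction is *certified* for terminal $i$ if it has norm at most $\kappa$, or equals $rw$ with $0\le r\le1$ and $w$ observed to lie in $W_i$. A point is certified if all its directions are. The *record* $c$ is the least cost of a certified point. It never increases, and $F^\circ\le c\le F(p_0)$.

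**Lemma 1.** *Let $p\in B$ be feasible and $\delta\le\kappa/4$. Suppose that, for each $i$, the UAV has traced the boundary of a square of side $\delta$ containing $w_i(p)$. Then every $(1-2\delta/\kappa)w_i(p)$ is certified, and $c\le F(p)+C\delta$.*

*Proof.* Directions of norm at most $\kappa$ are already certified. Otherwise, the segment from $w_i(p)$ to the origin lies in $W_i$ and meets the boundary of the square within distance $\sqrt2\delta$ of $w_i(p)$. This gives the first claim. Dividing the altitude of $p$ by $1-2\delta/\kappa$ then gives a certified point. ∎

### B. Row Representation

For the rest of this section let $N=2$, $u_1=(0,0,0)$ and $u_2=(L,0,0)$. Take $p_0$ above their midpoint, and write $i'=3-i$.

The two directions $w_i=(\xi_i,\eta)$ of a point share the coordinate $\eta=y/z$, which we call its *row*. Conversely, two directions in the same row with $\xi_1>\xi_2$ determine a point.

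Let $\epsilon=2^{-J}$. Divide the rows into the *central strip* $|\eta|\le D\epsilon$ and the *bands*

$$\lambda/2\le\pm\eta\le\lambda,\qquad \lambda=2^{-j}D,\quad 0\le j<J .$$

We describe bands with $\eta>0$. The others are treated by reflection. In a band, use the coordinates $a_i=\lambda\xi_i/\eta$ and $b=\lambda/\eta\in[1,2]$. Then

$$w_i=\Big(\frac{a_i}{b},\frac{\lambda}{b}\Big),\qquad p=\frac{L\,(a_1,\lambda,b)}{a_1-a_2},\qquad a_1-a_2=\frac{Lb}{z}. \tag{1}$$

On $B$, we have $|a_i|\le2D$ and $a_1-a_2\ge1/C$. The maps from $(a_1,a_2,b)$ to $w_i$ and $p$ are therefore Lipschitz there and nearby, uniformly in $\lambda$. Climbing increases $b$ and leaves $a_1,a_2$ unchanged. Hence $(a,b)\in W_i$ implies $(a,b')\in W_i$ for $b'\ge b$.

A row is *admissible* if it lies in the central strip or has $b\in\epsilon\mathbb Z$ in some band. Let $p^*\in B$ minimize $F$ among feasible points with admissible rows. Any point of $B$ reaches an admissible row when its altitude is multiplied by a suitable factor in $[1,1+\epsilon]$. Thus

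$$F^\circ\le F(p^*)\le F^\circ+C\epsilon. \tag{2}$$

### C. The Critical Zone

Let $z_i(w)$ minimize $F(u_i+z(w,1))$ over $z\ge H$. Call $q_i(w)=u_i+z_i(w)(w,1)$ the *ray minimizer*.

**Lemma 2.** *Under either condition, the cost along a ray is strictly decreasing up to $z_i(w)$ and strictly increasing afterwards. The function $z_i$ is Lipschitz on bounded sets. Under Condition 2, every ray minimizer satisfies at least one of*

$$z=H,\qquad \psi_1(d_1)=\psi_2(d_2),\qquad d_1^2+d_2^2=L^2 . \tag{3}$$

*Proof.* See Appendix A. ∎

Define

$$\Delta(p)=\min\big\{z-H,\ |z-z_1(w_1(p))|,\ |z-z_2(w_2(p))|\big\}.$$

For a large constant $A$, the *critical zone* of a band at scale $\delta$ is the set $Z$ of points $p\in B$ in that band with

$$|F(p)-c|\le A\delta,\qquad \Delta(p)\le A\delta,\qquad \|w_1(p)\|,\|w_2(p)\|>\kappa .$$

The UAV can compute $Z$ from its record. In band $j$, the scale following $\delta$ is

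$$\delta'=\max\{\epsilon,\theta_j\delta\},\qquad \theta_j=\begin{cases}1/2&\text{under Condition 1},\\ 2^{-j-1}&\text{under Condition 2}.\end{cases} \tag{4}$$

**Lemma 3.** *For $\epsilon\le\delta\le1$ and each $i$, a path of length $O(1)$ traces the boundaries of a family of squares of side $\delta'$ covering $w_i(Z)$. The bound is uniform in $j$, $\delta$ and $c$.*

*Proof.* See Appendix B. ∎

We call this path a *sweep*. Under Condition 2, a sweep in band $j$ refines the scale by $j+1$ bits at constant cost, because the band is narrow.

### D. Search Trajectory Design

All scales will be powers of two. At scale $\delta'$, a *column* is an interval $[l\delta',(l+1)\delta')$ of the $a$-axis, with $l$ an integer, that meets $[-2D,2D]$. A *cell* is the closure of a column times an interval $[m\delta',(m+1)\delta']\subseteq[1,2]$, with $m$ an integer.

*1) Scanning a cell.* Start at the top left corner and move right along the current row in steps of length $\epsilon$. Whenever a step contains a point of $W_i$, return to the left end of that step and move down one admissible row. Stop when the cell is exhausted.

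The part of a row lying in $W_i$ shrinks as $b$ decreases. So this staircase observes the leftmost point of $W_i$ in every admissible row of the cell where one exists. Its mirror image observes the rightmost points. The two staircases form a *scan*, whose length is $O(\delta')$.

*2) Marking cells.* Scanning the whole zone would be too expensive, so we select $O(1/\delta')$ cells. For a column $I$ of terminal $i$, let

$$h_i(I)=\inf\{b>0:(a,b)\text{ is certified for some }a\in I\}.$$

Let $\sigma_i(a,b)$ be the coordinate $a_{i'}$ of the ray minimizer $q_i(a/b,\lambda/b)$. By (1) and Lemma 2, $\sigma_i$ is Lipschitz, uniformly in $\lambda$.

The rule uses two constants $C_1,C_2$. For each $i$ and each column $I$ with left endpoint $\bar a$, let $\bar b$ be the point of $[1,2]$ nearest to $h_i(I)$, and let $s=\sigma_i(\bar a,\bar b)$.

- **Own mark.** In $I$, mark the cells containing a row within $2C_1\delta'$ of $\bar b$.
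- **Partner marks.** Consider the columns $I'$ of terminal $i'$ with $h_{i'}(I')<\bar b-C_1\delta'$. Take the nearest one lying entirely to the right of $s+C_2\delta'$, and the nearest one lying entirely to the left of $s-C_2\delta'$, if they exist. In each, mark the cells containing a row within $2C_1\delta'$ of $\bar b$.

Each column causes $O(1)$ marks.

**Algorithm 1 (Multiscale Staircase Search).** Fix a small constant scale $\delta_0$.

1. **Clear cones.** For $i=1,2$, bisect on a level $t\in[\min F,F(p_0)]$ to accuracy $\epsilon$. To test $t$, form $S=\{p\in B:F(p)\le t,\ \|w_i(p)\|\le\kappa\}$ and trace the boundary of $w_{i'}(S)$. The test succeeds if $S$ then contains a certified point.
2. **Central strip.** For both terminals, trace the boundaries of $O(1/\epsilon)$ squares of side $\epsilon$ covering $\{|\xi|\le D,\ |\eta|\le D\epsilon\}$.
3. **Bands.** In each band, set $\delta=\delta_0$ and repeat the following *stage* while $\delta>\epsilon$.
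   - Compute $Z$ from the current record and $\delta'$ from (4).
   - Sweep $w_1(Z)$ and $w_2(Z)$.
   - Mark cells at scale $\delta'$.
   - For $i=1,2$, scan the marked cells of terminal $i$ that meet $w_i(Z)$.
   - Replace $\delta$ by $\delta'$.
4. **Output.** Return a certified point of cost $c$.

## IV. Global Optimality and Polylogarithmic Search Length

**Theorem 1 (Two Terminals).** *Let $N=2$. If every finite $F_{\mathbf k}$ satisfies Condition 2, a deterministic strategy finds an $\epsilon$-optimal solution of $\mathscr P$ on every terrain with flight length*

$$O\Big(\log\frac1\epsilon\,\log\log\frac1\epsilon\Big).$$

*If every finite $F_{\mathbf k}$ satisfies Condition 1 or Condition 2, length $O(\log^2(1/\epsilon))$ suffices.*

The key fact is that a stage either finds $p^*$ exactly or keeps it in the next zone.

**Lemma 4.** *The constants $\delta_0,C_1,C_2$ can be chosen so that the following holds for every sufficiently large constant $A$. If $p^*\in Z$ at the start of a stage and $\Delta(p^*)>A\delta'$, then $p^*$ is certified at the end of that stage.*

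*Proof.* See Appendix C. ∎

*Proof of Theorem 1.* We run Algorithm 1 on each of the at most $K^2$ subproblems. By (2), it suffices to show that each run ends with $c\le F(p^*)+O(\epsilon)$, and then to rescale $\epsilon$ by a constant.

*Optimality.* Suppose first that $p^*$ lies in a clear cone. In Step 1, the set $S$ is compact and convex, and so is its perspective image $w_{i'}(S)$. If this image meets the star-shaped set $W_{i'}$, then either it contains the origin or its boundary meets $W_{i'}$. The test therefore succeeds exactly when $S$ contains a feasible point. Bisection gives $c\le F(p^*)+\epsilon$.

If $p^*$ lies in the central strip, Lemma 1 applies after Step 2.

Otherwise, consider a band containing $p^*$. For $A$ large, $p^*\in Z$ at the first stage, since $B$ is bounded and $\delta_0$ is constant. Whenever $p^*\in Z$, the sweeps give $|c-F(p^*)|\le C\delta'$ by Lemma 1 and (2). This $C$ does not depend on $A$, so we may take $A\ge C$.

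If $\Delta(p^*)\le A\delta'$, then $p^*$ belongs to the next zone. If not, Lemma 4 certifies $p^*$. The last stage has $\delta'=\epsilon$, so in both cases we end with $c\le F(p^*)+O(\epsilon)$.

*Length.* All flights stay in a bounded region, so each transfer between tests, sweeps or stages costs $O(1)$. Each test in Step 1 traces a convex curve of length at most $2\pi D$. Step 1 thus costs $O(J)$, and Step 2 costs $O(1)$.

In a stage, the sweeps cost $O(1)$ by Lemma 3. There are $O(1/\delta')$ cells to scan. Each has diameter $O(\delta')$ and meets a square of the sweep. Repeating the sweep with a detour of length $O(\delta')$ for each scan costs $O(1)$.

Under Condition 2, a band with index $j$ has at most $1+J/(j+1)$ stages. The total length is therefore

$$O\Big(\sum_{j=0}^{J-1}\Big(1+\frac J{j+1}\Big)\Big)=O(J\log J).$$

Under Condition 1, each band has at most $J$ stages, which gives $O(J^2)$. ∎

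## V. Fundamental Limits

Call a possibly randomized strategy *$\epsilon$-reliable* if, on every terrain, its output is $\epsilon$-optimal with probability at least $2/3$.

**Theorem 2 (Lower Bound for Two Terminals).** *Consider $\mathscr P_{\rm LOS}$ with $N=2$, $H<L/2$ and $\kappa<L/(2H)$. For every $\epsilon$-reliable strategy, there is a terrain on which its expected flight length is*

$$\Omega\Big(\log\frac1\epsilon\,\log\log\frac1\epsilon\Big).$$

*Proof.* See Appendix D. ∎

The condition on $\kappa$ is necessary. Without it, the floor point above the midpoint is always feasible and optimal.

Theorem 2 shows that Theorem 1 is tight for $\mathscr P_{\rm LOS}$. It also shows that no strategy with a terrain-independent bound on its length always finds the exact optimum. The guarantee of [1] therefore cannot be extended to two obstructed links in 3D.

**Theorem 3 (Three or More Terminals).**

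*(a) For every $N$ and every cost allowed in Section II-B, a nonadaptive flight of length $O(1/\epsilon)$ finds an $\epsilon$-optimal solution of $\mathscr P$.*

*(b) For every placement of $N\ge3$ terminals and every $H$, there is $\kappa_0>0$ such that the following holds for $\kappa\le\kappa_0$. Every $\epsilon$-reliable strategy for $\mathscr P_{\rm LOS}$ has expected flight length $\Omega(1/\epsilon)$ on some terrain.*

*Proof.* See Appendix E. ∎

The jump at $N=3$ has a geometric cause. Two gaps in different skylines typically cross, so a useless gap can be discarded in favor of a better one nearby. Three gaps typically have no common point, so each triple crossing may need its own inspection.

Both lower bounds rest on the following lemma.

**Lemma 5.** *Let $T_0$ be a terrain, and let $\{T_P\}$ be a finite family of terrains whose optimal costs are below that of $T_0$ by more than $\epsilon$. Suppose that they differ from $T_0$ only for terminals in a set $\mathcal I\subseteq\{1,2\}$. For each $i\in\mathcal I$, suppose that:*

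- *$T_P$ differs from $T_0$ only in a disc $U_{i,P}$ of directions, with radius $r_P\le1$ and center in a fixed bounded set;*
- *the concentric discs of radius $2r_P$ are pairwise disjoint.*

*Then every $\epsilon$-reliable strategy has expected length at least $C^{-1}\sum_P r_P-C$ on $T_0$.*

*Proof.* Fix the random choices and run the strategy on $T_0$. Say that $P$ is *touched* if, for some $i\in\mathcal I$, the direction of the output or of a point on the trajectory lies in $U_{i,P}$.

If $P$ is not touched, the run on $T_P$ is identical, and its output has the same cost in both terrains. That output is not $\epsilon$-optimal for $T_P$. Hence each $P$ is touched with probability at least $2/3$.

Along any flight,

$$\|dw_i\|\le \frac{\sqrt{1+\|w_i\|^2}}{H}\,\|dp\|.$$

Entering $U_{i,P}$ from outside the doubled disc therefore takes flight length at least $r_P/C$ within that doubled disc. For fixed $i$, these portions of the flight are disjoint. The starting point and the output account for at most two further discs per terminal. So the sum of $r_P$ over touched $P$ is at most $C$ times the length, plus 4. Taking expectations proves the claim. ∎

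In the hard terrains, each obstructed terminal sees its clear disc and finitely many *slits*. A slit with *tip* $w$ is the segment from the origin to $w$ in the direction plane.

Zero width is only a convenience. If the slits are widened to sufficiently thin closed sectors, compactness shows that the optimum of $T_0$ falls by less than $\epsilon/2$. Both constructions leave this much slack, so the bounds also hold for piecewise constant skylines.

## VI. Conclusion

This paper determined the worst-case order of the flight length needed for max-min LOS placement in an unknown terrain. It is $\log(1/\epsilon)\log\log(1/\epsilon)$ for two terminals and $1/\epsilon$ for three or more. Efficient global search thus extends from one obstructed link to two, with a small but unavoidable loss, and no further.

The analysis assumes terminals at a common height and error-free observation of the link states. No numerical experiments are reported. The optimal order under Condition 1 remains open, as does the two-terminal problem for nonconvex costs such as the sum rate.

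## Appendix A: Proof of Lemma 2

Under Condition 1, the cost along a ray has a positive second derivative in $z$. Its minimizer stays bounded when $w$ does. On bounded sets, the second derivative is bounded below and the first derivative is Lipschitz in $w$. The minimizer over $[H,\infty)$ is therefore Lipschitz in $w$.

Now assume Condition 2. Along a ray from $u_i$, the distance $d_i$ increases linearly. The distance $d_{i'}$ decreases until the foot of the perpendicular from $u_{i'}$, and increases afterwards. At that foot, $d_1^2+d_2^2=L^2$. Let $T(w)$ be the larger of $H$ and the altitude $\pm L\xi/(1+\|w\|^2)$ of the foot. The function $T$ is Lipschitz.

Put $G(z,w)=\psi_i(d_i)-\psi_{i'}(d_{i'})$. For bounded $w$, it increases on $[H,T(w)]$ at a rate of at least some $\mu>0$. Beyond $T(w)$, both link costs increase. Hence $z_i(w)$ is the zero of $G$ in $[H,T(w)]$ if there is one. Otherwise it is $H$ when $G>0$, and $T(w)$ when $G<0$. This proves the monotonicity statement and (3).

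For the Lipschitz bound, suppose $z_i(w)<z_i(w')$. Then $z_i(w')>H$, so $G(z_i(w'),w')\le0$.

If $z_i(w)=T(w)$, then $z_i(w')-z_i(w)\le T(w')-T(w)$. Otherwise $G(z_i(w),w)\ge0$, and so $G(z_i(w),w')\ge-C\|w-w'\|$. The slope bound then gives $z_i(w')-z_i(w)\le C\|w-w'\|/\mu$. ∎

## Appendix B: Proof of Lemma 3

Constants in this appendix may depend on $A$. Every $p\in Z$ is within $O(\delta)$ of a floor point or a ray minimizer whose cost is $c+O(\delta)$.

### A. Proof under Condition 1

Let $Q(v)$, for $v\in\mathbb R^2$, be one of the three maps $(v,H)$, $q_1(v)$ and $q_2(v)$. Put $\Phi=F\circ Q$. Then $\{\Phi\le t\}$ is the vertical or central projection of the convex set $\{F\le t\}$, and is convex. We first cover $E=\{|\Phi-c|\le C\delta\}$.

Let $g=c-\min_{\mathbb A}F$. By strong convexity on bounded sets, $\{F\le c+C\delta\}$ has diameter $O(\sqrt{g+\delta})$. If $g\le4C\delta$, then $E$ lies in a disc of radius $O(\sqrt\delta)$.

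Otherwise, move any point of $\{F\le c+C\delta\}$ a fraction $3C\delta/(g+C\delta)$ of the way to the minimizer of $F$. By convexity it lands in $\{F\le c-2C\delta\}$, and it moves by $O(\delta/\sqrt g)$. Thus $E$ lies outside the convex set $\{\Phi\le c-2C\delta\}$ and within $O(\delta/\sqrt g)$ of its boundary. That boundary has length $O(\sqrt g)$.

In both cases, $E$ is covered by a connected union of $O(1/\delta)$ squares of side $\delta$. A path of length $O(1)$ visits them all.

Apply the Lipschitz map $w_i\circ Q$ for each of the three choices of $Q$. This covers $w_i(Z)$ by $O(1/\delta)$ discs of radius $O(\delta)$ along a path of length $O(1)$. Each disc is covered by $O(1)$ squares of side $\delta'\ge\delta/2$, which proves the claim.

### B. Proof under Condition 2

Each $p\in Z$ satisfies one of the three equations in (3) up to $O(\delta)$. It also satisfies $\psi_l(d_l)=c+O(\delta)$ for some $l\in\{1,2\}$. These alternatives split $Z$ into six pieces. We claim that each piece lies within $O(\delta)$ of a circle.

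For the first equation, both $z$ and $d_l$ are fixed up to $O(\delta)$. The horizontal distance $\sqrt{d_l^2-z^2}$ is at least $\kappa H$, because $Z$ avoids the clear cones. It is therefore also fixed up to $O(\delta)$. The circle lies on the floor, centered above $u_l$.

For the other two equations, $d_1$ and $d_2$ are both fixed up to $O(\delta)$, since $\psi_1',\psi_2'$ and $d_1,d_2$ are bounded below. The same is then true of

$$x=\frac{d_1^2-d_2^2+L^2}{2L}\qquad\text{and}\qquad \sqrt{y^2+z^2}=\sqrt{d_1^2-x^2}\ \ge H .$$

The circle is centered on the line through the terminals, in a plane perpendicular to that line.

Each of these circles has its center in the plane $y=0$ and a diameter parallel to the $y$-axis. Its part with $|y|\le\ell$ consists of at most two arcs of total length at most $2\pi\ell$.

Points of $Z$ have $|y|=O(\lambda)$. Hence $Z$ splits into $O(1+\lambda/\delta)$ parts of diameter $O(\delta)$, arranged along $O(1)$ arcs. Moving between them costs $O(1)$ in total.

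The image of each part under $w_i$ lies in the band, and so fits in a rectangle with sides $O(\delta)$ and $O(\min\{\delta,\lambda\})$. By (4), $\delta'=O(\min\{\delta,\lambda\})$. Tracing a $\delta'$-grid on this rectangle thus costs $O(\delta\min\{\delta,\lambda\}/\delta')$. The total is

$$O\Big(\Big(1+\frac\lambda\delta\Big)\frac{\delta\min\{\delta,\lambda\}}{\delta'}\Big)=O\Big(\frac{\lambda\delta}{\delta'}\Big)=O(1).\qquad\blacksquare$$

## Appendix C: Proof of Lemma 4

Write $p^*$ as $(a_1^*,a_2^*,b^*)$, with altitude $z^*$. Let $I_i$ be the column containing $a_i^*$.

Choose $\delta_0\le\min\{1,\kappa/4\}$ so small that $4\delta_0\le L/z$ on $B$. We then choose $C_1$, $C_2$ and $A$, in that order. Below, $C$ is independent of these three constants.

**Step A: Each direction of $p^*$ borders a long gap.** Let $s^*=\sigma_2(a_2^*,b^*)$. Consider the points strictly between $p^*$ and the ray minimizer on the ray from $u_2$. They have the same admissible row as $p^*$ and the same direction from terminal 2. By Lemma 2 they have smaller cost, so they are infeasible. Therefore

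$$(a,b^*)\notin W_1\quad\text{for all $a$ strictly between $s^*$ and $a_1^*$.} \tag{5}$$

By (1) and $\Delta(p^*)>A\delta'$, this gap has length

$$|a_1^*-s^*|\ge A\delta'/C. \tag{6}$$

The same statements hold with the terminals exchanged.

**Step B: At least one of the two columns has its lowest certified row near $b^*$.** After the sweeps, Lemma 1 gives

$$h_i(I_i)\le b^*+C_1\delta',\qquad i=1,2, \tag{7}$$

provided that $C_1\ge8/\kappa$.

Suppose that $h_i(I_i)<b^*-C_1\delta'$ for both $i$. Then there are $a_i\in I_i$ with $(a_i,b^*-C_1\delta')\in W_i$. Using (1), define

$$p''=(a_1,a_2,b^*),\qquad p'=(a_1,a_2,b^*-C_1\delta').$$

We have $\|p''-p^*\|\le C\delta'$. The point $p'$ lies vertically below $p''$, at a distance between $C_1\delta'/C$ and $CC_1\delta'$.

Since $z^*-H>A\delta'$, both points lie in $\mathbb A$ when $A$ is large. Thus $p'$ is feasible. The growth of $F$ with altitude, together with (2) and $\epsilon\le\delta'$, gives

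$$F(p')\le F^\circ+C\delta'-C_1\delta'/C.$$

For $C_1$ large, this is less than $F^\circ$, a contradiction.

By symmetry, we may therefore assume $|h_2(I_2)-b^*|\le C_1\delta'$.

**Step C: Both directions lie in marked cells.** Let $\bar b$ and $s$ be the quantities that the marking rule computes for $I_2$. Then $|\bar b-b^*|\le C_1\delta'$, so an own mark covers $(a_2^*,b^*)$. Since $\sigma_2$ is Lipschitz, a suitable $C_2$ ensures $|s-s^*|\le C_2\delta'$.

If $h_1(I_1)\ge b^*-2C_1\delta'$, then (7) shows that an own mark covers $(a_1^*,b^*)$.

Otherwise $h_1(I_1)<\bar b-C_1\delta'$, and $I_1$ is eligible for a partner mark from $I_2$. Take $A$ so large that the gap in (6) exceeds $(2C_2+1)\delta'$. Suppose $a_1^*>s^*$, the other case being its mirror image. Then $I_1$ lies entirely to the right of $s+C_2\delta'$.

Any column $I'$ lying entirely between $s+C_2\delta'$ and $I_1$ is inside the gap (5). It has $h_1(I')\ge b^*\ge\bar b-C_1\delta'$, so it is not eligible. Hence $I_1$ is the nearest eligible column on that side, and a partner mark covers $(a_1^*,b^*)$.

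**Step D: The scans find both directions.** The two marked cells contain $w_1(p^*)$ and $w_2(p^*)$. They meet $w_1(Z)$ and $w_2(Z)$, respectively, and are therefore scanned.

By Step A, each $a_i^*$ borders a gap longer than the width of its cell. It is thus the leftmost or the rightmost point of $W_i$ in the admissible row $b^*$ of that cell. The scan observes it, and $p^*$ is certified. ∎

## Appendix D: Proof of Theorem 2

### A. Geometry of a Level Set

Choose $z_0$ with $H<z_0<\min\{L/2,\,L/(2\kappa)\}$. Put

$$c_0=\sqrt{L^2/4+z_0^2},\qquad \gamma=c_0/L,$$

so that $1/4<\gamma^2<1/2$. Write $F=\max\{d_1,d_2\}$.

First, every point with $F\le c_0$ lies outside both clear cones. Indeed, the angle $\vartheta$ at $u_2$ in the triangle $u_1u_2p$ satisfies

$$\cos\vartheta\ge\frac{L^2-c_0^2+d_2^2}{2Ld_2}\ge\frac L{2c_0},$$

because the middle expression decreases in $d_2$ for $d_2\le c_0<\sqrt{L^2-c_0^2}$. The elevation of $p$ is at most $\vartheta$, so $\|w_2(p)\|\ge L/(2z_0)>\kappa$. The same holds for terminal 1.

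For $0<x<L$ and $y>0$, use the coordinates

$$s=\log\frac xy,\qquad t=\log\frac{L-x}y,\qquad v=\log\frac{\sqrt{y^2+z^2}}y .$$

Then $L=y(e^s+e^t)$ and $F^2=y^2(e^{2\max\{s,t\}}+e^{2v})$. Hence $F<c_0$ if and only if $v<M(s,t)$, where

$$M(s,t)=\min\{s,t\}+\varphi(|s-t|),\qquad \varphi(g)=\tfrac12\log\big(\gamma^2(1+e^g)^2-e^{2g}\big).$$

We set $\varphi=-\infty$ when the argument of the logarithm is not positive. Wherever $\varphi$ is finite,

$$\varphi'(g)=\frac{e^g\big(\gamma^2-(1-\gamma^2)e^g\big)}{\gamma^2(1+e^g)^2-e^{2g}}\le-\mu_1,\qquad \mu_1=\frac{1-2\gamma^2}{4\gamma^2-1}>0. \tag{8}$$

In particular, $M$ decreases when the interval between $s$ and $t$ is enlarged. Let $\mu_2$ bound $|\varphi'|$ in a fixed neighborhood of $0$.

### B. The Terrain

Fix a large even integer $m\ge4$ and a large integer $j_0$. For each even $j\ge j_0$, put

$$n_j=\lceil e^j\rceil,\qquad \tau_{j,l}=(mn_j)^{-l}.$$

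We call $[j,j+1]$ *block* $j$. It uses the *levels* $l\ge1$ with $\tau_{j,l}\ge\sqrt\epsilon$.

At level $l$, divide the block into intervals of length $\tau_{j,l-1}$. Around the midpoint $o$ of each, take the *family* of $n_j$ nested intervals

$$[\,o-r\tau_{j,l},\ o+r\tau_{j,l}\,],\qquad r=1,\dots,n_j .$$

Their endpoints are multiples of $\tau_{j,l}$ and lie within $\tau_{j,l-1}/m$ of $o$.

For each such interval $P=[s_P,t_P]$, let $v_P=M(s_P,t_P)$. Let $p_P$ be the point with coordinates $(s_P,t_P,v_P)$. It has $F(p_P)=c_0$. For large $m$ and $j_0$, all these points are close to $(L/2,0,z_0)$, and so are a fixed distance above the floor.

The terrain $T_0$ gives terminal $i$ its clear disc and a slit with tip $w_i(p_P)$ for every $P$.

We claim that the optimum of $T_0$ is at least $c_0$. A feasible point with $F\le c_0$ avoids the clear cones. It therefore lies on a slit $P$ of terminal 1 and a slit $Q$ of terminal 2. Its coordinates satisfy $s=s_P$, $t=t_Q$ and $v\ge\max\{v_P,v_Q\}$. It suffices to prove

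$$M(s_P,t_Q)\le\max\{v_P,v_Q\}. \tag{9}$$

If $P$ and $Q$ belong to one family, then $[s_P,t_Q]$ contains the shorter of them, and (9) follows.

Otherwise, name the two intervals $R$ and $R'$, choosing $R$ to have the finer or equal level if they share a block. Let $R$ have block $j$, level $l$ and center $o$, and put $\tau=\tau_{j,l-1}$.

Each endpoint of $R'$ is at distance at least $\tau/2$ from $o$. Indeed, it is outside the block, or a multiple of $\tau$, or within $\tau/m$ of another center of level $l$. Thus any endpoints $\rho$ of $R$ and $\rho'$ of $R'$ satisfy $|\rho-\rho'|\ge\tau/4$. By (8),

$$M(\rho,\rho')\le\rho+\varphi(0)-\mu_1\tau/4 .$$

On the other hand, $R$ has length at most $2\tau/m$, so

$$v_R\ge\rho+\varphi(0)-2(1+\mu_2)\tau/m .$$

Taking $m\ge8(1+\mu_2)/\mu_1$ proves (9).

To obtain $T_P$, multiply both tips of $P$ by $1+C\epsilon$. For a suitable $C$, this makes feasible a point directly below $p_P$ with cost at most $c_0-2\epsilon$.

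### C. Separation of the Tips

Write $\tau_P=\tau_{j,l}$ for the block and level of $P$. We show that, for either terminal, the tips of distinct $P,Q$ are at distance at least $\max\{\tau_P,\tau_Q\}/C$.

The functions

$$\chi=\frac{|\xi|}{\sqrt{1+\eta^2}},\qquad \omega=\frac{\eta}{|\xi|}$$

are Lipschitz near $(\pm L/(2z_0),0)$, where the tips lie. If $P$ has length $g$, their values at its two tips are

$$(\chi,\omega)=\big(e^{-\varphi(g)},\,e^{-s_P}\big)\qquad\text{and}\qquad(\chi,\omega)=\big(e^{g-\varphi(g)},\,e^{-t_P}\big).$$

By (8), both expressions for $\chi$ have derivative in $g$ bounded below by a positive constant. There are three cases.

1. *Different blocks $j<j'$.* Since $j'\ge j+2$, the values of $\omega$ differ by at least $e^{-j-1}-e^{-j-2}$. Meanwhile $\tau_P,\tau_Q\le e^{-j}/m$.
2. *Same block and different lengths.* Lengths at level $l$ are positive multiples of $2\tau_{j,l}$, and lengths at finer levels are at most $2\tau_{j,l}/m$. The two lengths thus differ by at least $\max\{\tau_P,\tau_Q\}$, and $\chi$ separates the tips.
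3. *Same block and equal lengths.* The levels agree, and the centers differ by at least $\tau_{j,l-1}$. The values of $\omega$ differ by at least $e^{-j-1}\tau_{j,l-1}\ge\tau_{j,l}$.

Lemma 5 therefore applies with $r_P=\tau_P/C$. These discs contain the changes of size $O(\epsilon)$, because $\tau_P\ge\sqrt\epsilon$.

Each level of block $j$ has $n_j/\tau_{j,l-1}$ intervals. It contributes exactly $1/m$ to $\sum_P\tau_P$. The number of levels is

$$\Big\lfloor\frac{\log(1/\epsilon)}{2\log(mn_j)}\Big\rfloor,$$

which is $\Omega(\log(1/\epsilon)/j)$ for $j_0\le j\le C^{-1}\log(1/\epsilon)$. Summing over the even $j$ in this range gives

$$\sum_P r_P=\Omega\Big(\log\frac1\epsilon\,\log\log\frac1\epsilon\Big).\qquad\blacksquare$$

## Appendix E: Proof of Theorem 3

### A. Upper Bound

For all $i$, all subproblems and all $p\in B$, the floor points $u_i+H(w_i(p),1)$ lie in one bounded square. Fly a square grid of spacing $H\epsilon$ over it, at cost $O(1/\epsilon)$. For every terminal at once, this traces squares of side $\epsilon$ covering $w_i(B)$. Lemma 1 gives $c\le F^\circ+O(\epsilon)$ in every subproblem. Rescaling $\epsilon$ proves (a).

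### B. Lower Bound

Identify the terminals with their horizontal positions. Choose an open disc $U$ whose closure avoids every line through two of $u_1,u_2,u_3$. Choose $c_0>\max_i\|u_i-u_1\|$ so large that

$$\zeta(X)=\sqrt{c_0^2-\max_i\|X-u_i\|^2}>H+1\qquad\text{for all }X\in U .$$

The points $(X,\zeta(X))$ lie on the boundary of the convex body $\{\max_i d_i\le c_0\}\subset\mathbb R^3$, which has $u_1$ in its interior. Central projection from $u_1$ is a homeomorphism of this boundary onto the sphere. Hence $X\mapsto w_1(X,\zeta(X))$ maps $U$ homeomorphically onto an open set of directions.

Fix a square in this open set and divide it into $m^2$ subsquares $P$. One at a time, choose points $X_P\in U$ whose directions lie in the middle ninth of their subsquares. Each choice ranges over an open set, so it can avoid the following finitely many lines:

- the earlier lines $u_iX_Q$, for $i\le3$;
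- for each $i\le3$, the lines joining $u_i$ to an intersection of two earlier lines, one through each of the other two terminals.

By induction, the lines $u_1X_P$, $u_2X_Q$ and $u_3X_R$ have a common point only when $P=Q=R$.

Define $T_0$ as follows. Besides its clear disc, terminal 1 has slits with tips $w_1(X_P,\zeta(X_P))$. Terminals $i=2,3$ have their clear discs and slits with tips $w_i(X_P,H)$. All other terminals are unobstructed.

For distinct $i,l\le3$, all lines through $u_i$ and $U$ stay at least some $\rho>0$ away from $u_l$. Take $\kappa_0<\rho/(2c_0)$. At altitude at most $c_0$, a point in the clear cone of terminal $l$ is horizontally within $\rho/2$ of $u_l$. It is then neither on a slit nor in the clear cone of terminal $i$.

A feasible point of cost at most $c_0$ must therefore lie on a slit of each of the three terminals. It is above some $X_P$, and the slit of terminal 1 forces its altitude to be at least $\zeta(X_P)$. So the optimum of $T_0$ is $c_0$.

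Obtain $T_P$ by multiplying the tip $P$ of terminal 1 by $1+C\epsilon$. For a suitable $C$, the point $(X_P,\zeta(X_P)/(1+C\epsilon))$ becomes feasible and has cost at most $c_0-2\epsilon$.

The tips of terminal 1 are $\Omega(1/m)$ apart. Lemma 5 thus applies with $r_P=\Theta(1/m)$, provided that $m$ is at most a small constant times $1/\epsilon$. Taking $m$ of that order gives

$$\sum_P r_P=\Omega(m)=\Omega(1/\epsilon).\qquad\blacksquare$$
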